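# Counting and sampling every constructible class in quasi-linear bit complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivoteau, Salvy and Soria compute the first $N$ counting coefficients of any constructible class in $N^{2+o(1)}$ bit operations. We compute them with $p$ correct leading bits each, for any $p$, in $O(\mathsf M(Np)+N\log^2N)$ bit operations, where $\mathsf M$ is the cost of integer multiplication. At full precision this sharpens their bounds. At logarithmic precision it lowers the exponent from 2 to 1. Consequently every constructible class, labeled or unlabeled, has an exactly uniform exact-size sampler of expected bit complexity $O(N\log^2N\log\log N)$, preprocessing included. The proof rests on a structure theorem: every constructible counting sequence is a finite sum of sequences that are log-concave up to polynomial factors.

## 1. Introduction

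A class is *constructible* [PSS] if it is defined by a well-founded system built from $1$, $\mathcal Z$, sum, product, Seq, Set and Cyc. The last three may carry cardinality constraints that are finite unions of intervals. In the unlabeled setting Set means multiset. The specification is fixed throughout, and all constants may depend on it.

We count bit operations on a multitape machine with random access, an access costing the length of its address. Let $\mathsf M(n)$ bound the cost of multiplying $n$-bit integers. We assume that $\mathsf M(n)/n$ is nondecreasing, that $\mathsf M(2n)=O(\mathsf M(n))$, and that $n\log\log n\le\mathsf M(n)=O(n\log n)$. One may take $\mathsf M(n)=O(n\log n)$ [HH], or the slightly smaller bound announced in [O].

### Previous results

The main enumeration theorem of [PSS] computes the first $N$ counts with $O(N\log N)$ arithmetic operations. Its bit complexity is $O(N^2\log^2N\log\log N)$ in the unlabeled case and $O(N^2\log^3N\log\log N)$ in the labeled case. Faster multiplication and Kronecker substitution can only affect the logarithms, since the exact output generally has quadratic size.

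The motivating application, recursive random generation [NW, FZV], needs only $O(\log N)$ leading bits of each count. Denise and Zimmermann [DZ] exploit this to sample in expected time $O(N^{1+\epsilon})$. Their preprocessing takes $O(N^{2+\epsilon})$, reduced to $O(N^{1+\epsilon})$ for context-free grammars.

Fast multiplication does not preserve relative accuracy. Rescaling the variable repairs this when the coefficients are nearly geometric [H02]. No single scale works for $e^{e^z-1}$, or even for $z/(1-z^2)+1/(1-4z^2)$. Van der Hoeven [H08] and Bui [Bu] multiply polynomials quickly with error small relative to the Newton polygon, which by itself does not give relative accuracy.

Exact-size Boltzmann sampling [DFLS] is typically quadratic. Samplers that are linear in unit-cost models exist for particular families, including irreducible context-free structures [Sp], enriched trees [PRS] and Pólya trees [St]. The linear samplers of [FP] for composition schemes are in general only asymptotically uniform.

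To my knowledge, no subquadratic bound covering all constructible classes was known, either for approximate enumeration or for exact sampling.

### New results

**Theorem 1.** Let $c_n$ be the number of labeled, or of unlabeled, structures of size $n$ in a constructible class. There is a deterministic algorithm that, given $N\ge2$ and $p\ge1$, computes floating-point numbers $\tilde c_n$ with
$$|\tilde c_n-c_n|\le2^{-p}c_n\qquad(0\le n\le N)$$
in $O(\mathsf M(Np)+N\log^2N)$ bit operations.

For every $p$, this is within one logarithmic factor of the length $N(p+\log N)$ of the output format. Taking $p=O(N)$ in the unlabeled case, or $p=O(N\log N)$ in the labeled case, gives the exact counts. With $\mathsf M(n)=O(n\log n)$ the comparison is as follows.

| Task | [PSS] | Theorem 1 |
|---|---|---|
| $O(\log N)$ leading bits | $N^{2+o(1)}$ | $O(N\log^2N)$ |
| exact, unlabeled | $O(N^2\log^2N\log\log N)$ | $O(N^2\log N)$ |
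| exact, labeled | $O(N^2\log^3N\log\log N)$ | $O(N^2\log^2N)$ |

The last two rows are what one would expect from Kronecker substitution and [HH]. The substantial gain is the first row, and more generally the range $p=o(N)$.

Call a nonzero series $A=\sum a_nz^n$, with nonnegative coefficients and support $S$, **regular** if:

* **(R1)** $S$ is finite, or $S+q\subseteq S$ for some $q\ge1$;
* **(R2)** for every $N\ge2$ there is a concave, $O(\log N)$-Lipschitz function $f_N$ on $[0,N]$ with $\log a_n=f_N(n)+O(\log N)$ for all $n\in S\cap[0,N]$.

**Theorem 2.** The exponential and the ordinary generating series of a constructible class are finite sums of regular series.

**Theorem 3.** For every constructible class, labeled or unlabeled, and every $N$ with $c_N\ne0$, an exactly uniform structure of size $N$ can be generated from fair bits in expected $O(N\log^2N\log\log N)$ bit operations, including all preprocessing.

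There is no irreducibility, aperiodicity or singularity-type hypothesis. Each algorithm contains finitely many constants depending on the specification: a guard-bit factor, periods and initial terms. We prove that these exist, but do not bound them in terms of the size of the specification. The extensions in [PSS] to integral operators and powersets are not treated.

## 2. Normal form

Write $\theta=z\,d/dz$, and $A_{\le N}$ for truncation. Inequalities between series are coefficientwise. We write $A\preceq B$ if $a_n\le(n+2)^Kb_n$ for some constant $K$. For a permutation group $G\le S_k$, let $Y^k/G$ be the class of $k$-tuples of $Y$-structures modulo $G$.

Name all subexpressions, so that the specification becomes one system whose structures are its finite derivations. A cardinality constraint splits into finitely many single values, each of the form $Y^k/G$, and at most one ray. Unbounded sequences are expressed through $L=Y+YL$.

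Next, split off the finitely many structures of size zero from each unknown. Unbounded constructions have no such structures in their argument. In $Y^k/G$, classify tuples by the orbit of their pattern of size-zero entries. This writes the positive-size part as a finite sum of classes $(Y^+)^j/G'$, where $Y^+$ is the positive-size part of $Y$.

After deleting empty unknowns, all equations have the form
$$X=\mathcal Z,\quad Y+Y',\quad YY',\quad Y^k/G,\quad \mathrm{Set}_{\ge k}(Y),\quad\text{or}\quad\mathrm{Cyc}_{\ge k}(Y)\qquad(k\ge1).\tag{1}$$
Every unknown is nonempty and has no structure of size zero.

A dependency is a *unit step* if it comes from a sum or from a construction with $k=1$. There is no cycle of unit steps, since it would produce infinitely many structures of one size. Hence a derivation of size $n$ has $O(n)$ nodes. The coefficients of both kinds of generating series are therefore at most $2^{O(n)}$.

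We use the same letter for a class and its series. In the unlabeled case put $Y^{[i]}=Y(z^i)$. In the labeled case put $Y^{[1]}=Y$ and $Y^{[i]}=0$ for $i\ge2$. In both cases [FS],
$$Y^k/G=\frac1{|G|}\sum_{g\in G}\ \prod_{\gamma\text{ cycle of }g}Y^{[|\gamma|]},$$
$$\mathrm{Set}(Y)=\exp\sum_{i\ge1}\frac{Y^{[i]}}i,\qquad \mathrm{Cyc}(Y)=\sum_{i\ge1}\frac{\varphi(i)}i\log\frac1{1-Y^{[i]}}.$$
The constraint $\ge k$ deletes the monomials of weight less than $k$, where $Y^{[i]}$ has weight $i$.

## 3. Regularity

We repeatedly use the fact that a nontrivial additive semigroup of nonnegative integers contains all large multiples of its gcd.

Call $A$ **$\rho$-geometric** if its support is infinite, satisfies (R1), and $\log(a_n\rho^n)=O(\log(n+2))$ on the support. Such a series is regular.

**Lemma 4.**

(a) If $A,B$ are regular, so are $A(z^i)$ and $AB$.

(b) A finite sum $A$ of regular series has positive radius of convergence $\rho$. If $\rho<\infty$, then $a_n\rho^n\ge n^{-O(1)}$ on an infinite set with bounded gaps.

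(c) Let $B$ be regular, with support an infinite semigroup. If $z^sB\preceq X\preceq B$, then $X$ is regular and $b_n\le n^{O(1)}x_n$ for all large $n$.

(d) Suppose that $u_n\ge0$, that $u_{m+n}\ge u_mu_n$, and that $u_n\rho^n$ is bounded. If $u_n\rho^n\ge n^{-O(1)}$ on an infinite set with bounded gaps, then $U$ is $\rho$-geometric.

*Proof.* (a) Only (R2) for $AB$ needs proof. If one support is finite, it follows from the Lipschitz condition. Otherwise let $f_N,g_N$ be the two concave functions, and let $q$ be a common period. The function
$$h(x)=\max_{0\le y\le x}\bigl(f_N(y)+g_N(x-y)\bigr)$$
is concave and $O(\log N)$-Lipschitz, and $[z^n]AB\le N^{O(1)}e^{h(n)}$.

Suppose $a_ib_{n-i}\ne0$. By (R1), $a_{i'}b_{n-i'}\ne0$ for all $i'\equiv i\pmod q$ in an interval that contains $i$ and has the form $[O(1),n-O(1)]$. One such $i'$ lies within $O(1)$ of the maximizing $y$. This gives the matching lower bound.

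(b) We may assume that $A$ is regular with infinite support. Let $v$ be its valuation, and put $\sigma(n)=(\log a_n-\log a_v)/(n-v)$ on the support. For large $n<m\le3n$, concavity of $f_m$ gives
$$\sigma(m)\le\sigma(n)+O(\log n/n).$$
The support has bounded gaps. So any $m>n$ in it is reached by steps of ratio in $[2,3]$, followed by one step of ratio at most 3. Summing the errors shows that the inequality holds for all $m>n$. Thus $-\log\rho=\limsup\sigma(m)\le\sigma(n)+O(\log n/n)$, which proves both claims.

(c) Let $d$ be the gcd of the support of $B$. Then $d\mid s$, and the support of $X$ consists of all but finitely many multiples of $d$. For large multiples $n$, (R2) gives $b_n\le n^{O(1)}b_{n-s}\le n^{O(1)}x_n$. Hence the functions $f_N$ of $B$ also serve for $X$.

(d) The support is a semigroup. Each large $n$ in it is $m+t$, with $m$ in the given set and $t$ a bounded element of the support. Now use $u_n\ge u_mu_t$. ∎

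In the next two lemmas, $A\ne0$ is a finite sum of regular series with $A(0)=0$.

**Lemma 5.** The series $B=1/(1-A)$ is $\rho$-geometric for some $\rho$.

*Proof.* Concatenation gives $b_{m+n}\ge b_mb_n$. Let $\sigma$ be the radius of $A$. If $A(\rho)=1$ for some $\rho<\sigma$, the renewal theorem [F, Ch. XIII] says that $b_n\rho^n$ tends to a finite positive limit along the support. Otherwise $\sigma<\infty$ and $A(\sigma)\le1$. Then take $\rho=\sigma$. Induction gives $b_n\rho^n\le1$, while $b_n\ge a_n$ and Lemma 4(b) give the lower bound. In both cases Lemma 4(d) applies. ∎

The next lemma says that the saddle-point bound for sets is always tight up to a polynomial factor. It uses the classical compound Poisson representation of sets (see [AT]).

**Lemma 6.** Let $C=\sum_iA^{[i]}/i=\sum_j\gamma_jz^j$ and $B=e^C$. For $N\ge2$ and every $n\le N$ with $b_n\ne0$, there is $r>0$ such that
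$$\theta C_{\le N}(r)\le N,\qquad b_nr^n\ge N^{-O(1)}e^{C_{\le N}(r)}.\tag{2}$$
Moreover, $B$ is regular.

*Proof.* The support of $B$ is the semigroup generated by $0$ and the support of $A$. Let $d$ be its gcd, and choose $t$ so that it contains all multiples of $d$ that are at least $t$. Fix $r_0>0$ with $\theta C(r_0)\le1$. For $n\le t$, take $r=r_0$.

For $n>t$, put $\lambda_j=\gamma_jr^j$ and choose $r\ge r_0$ so that $\sum_{j\le N}j\lambda_j=n-t$. Let $P$ be the law of $\sum_{j\le N}j\Pi_j$, where the $\Pi_j$ are independent Poisson variables of means $\lambda_j$. Then (2) asks for $P(n)\ge N^{-O(1)}$. Differentiating the generating function gives
$$mP(m)=\sum_jj\lambda_jP(m-j).\tag{3}$$
Call $j\le N$ *heavy* if $\lambda_j\ge N^{-O(1)}$, with a constant independent of $n$ and $N$. By (3), $P(m+j)\ge\lambda_jP(m)/N$ whenever $m+j\le N$. It therefore suffices to find $m$ with $P(m)\ge N^{-O(1)}$ such that $n-m$ is a sum of $O(1)$ heavy indices.

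*Step 1: a likely value just below $n$.* Let $u\le N$ be the largest index with $\lambda_u\ge N^{-3}$. It exists because $n-t\ge1$. Let $Q$ be the law of $\sum_{j\le u}j\Pi_j$. Then $P\ge Q/2$. The mean $\mu$ of $Q$ lies in $[n-t-1,n-t]$, and its variance is at most $N^2$.

By Cantelli's inequality, $Q$ has mass at least $1/(1+N^2)$ above $\mu-1$. By Markov's inequality, it has mass at most $1/(4N^2)$ above $4N^3$. So $Q(m)\ge N^{-O(1)}$ for some $m>\mu-1$.

While $m\ge n-t\ge\mu$, identity (3) for $Q$ provides $1\le j\le u$ with $Q(m-j)\ge Q(m)$. Replace $m$ by $m-j$. When this process stops,
$$P(m)\ge N^{-O(1)},\qquad x:=n-t-m\in[1,u+2].$$

*Step 2: $x=j+j'+e$, where $j,j'$ are zero or heavy and $0\le e=O(1)$.* We begin with an observation. Suppose $\ell\le N$ and $a_\ell r^\ell\ge N^{-O(1)}$. Some regular summand of $A$ satisfies the same bound at $\ell$. It also satisfies it at its valuation, since $r\ge r_0$. By (R2), all indices of its support between these two are heavy. By (R1) they have bounded gaps. Thus every integer in $[0,\ell+2]$ exceeds zero or a heavy index by a bounded nonnegative amount.

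In the labeled case, apply this with $\ell=u$.

In the unlabeled case, $\gamma_j=\sum_{i\ell=j}a_\ell/i$. If $r\ge1$, all multiples of the valuation of $A$ up to $N$ are heavy, and we are done. If $r<1$, some divisor $\ell$ of $u$ has $a_\ell r^u\ge N^{-4}$. All multiples $i\ell\le u$ are then heavy, because $\lambda_{i\ell}\ge a_\ell r^u/i$. Subtract from $x$ the largest multiple of $\ell$ not exceeding $\min(x,u)$. The remainder is at most $\ell+2$, and $a_\ell r^\ell\ge N^{-4}$, so the observation applies.

*Step 3: the remainder.* We have $n-m=j+j'+(t+e)$. The number $t+e$ is a bounded multiple of $d$ and is at least $t$. It is therefore a sum of $O(1)$ bounded elements of the support of $A$. These are heavy because $r\ge r_0$. This proves (2).

Finally, the values of $r$ used above lie in $[r_0,r_1]$ with $r_1=O(N)$. The function
$$f_N(x)=\min_{r_0\le r\le r_1}\bigl(C_{\le N}(r)-x\log r\bigr)$$
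is concave and $O(\log N)$-Lipschitz. By positivity and (2), $\log b_n\le f_N(n)\le\log b_n+O(\log N)$ on the support. ∎

Now consider a strongly connected component of the dependency graph of (1). Its *inputs* are the outside unknowns occurring in its equations. It is *nonlinear* if one of its equations multiplies two of its unknowns, or applies $\mathrm{Set}_{\ge k}$, $\mathrm{Cyc}_{\ge k}$, or $Y^j/G$ with $j\ge2$, to one of them.

The next lemma is a coarse relative of the Drmota–Lalley–Woods theorem (see [FS, Ch. VII] and [BBY]). It allows arbitrary periods and singular inputs.

**Lemma 7.** If the inputs of a nonlinear component are finite sums of regular series, then its unknowns are $\rho$-geometric for a common $\rho$. The unknowns and inputs converge at $\rho$. Every argument $Y$ of a $\mathrm{Cyc}_{\ge k}$ in the component has $Y(\rho)<1$. In the unlabeled case, $\rho<1$.

*Proof.* If $Y$ occurs in the equation for $X$, then $X\ge cz^sY$ for some $c>0$ and $s\ge0$. So the unknowns have a common radius $\rho>0$, and the inputs have radius at least $\rho$.

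Fix an unknown $X$. Nonlinearity gives $X\ge cz^sX^2$, so $U=cz^sX$ satisfies $U\ge U^2$. Hence $u_{m+n}\ge u_mu_n$, and $U(r)\le1$ for $r<\rho$. It follows that $\rho<\infty$ and that all unknowns and inputs converge at $\rho$. Convergence of $\sum_{j\ge k}Y(\rho)^j/j$ forces $Y(\rho)<1$. In the unlabeled case $X$ has infinitely many nonzero integer coefficients, so $\rho<1$.

By Lemma 4(d), it remains to show that $x_n\rho^n\ge n^{-O(1)}$ on an infinite set with bounded gaps. If some input has radius $\rho$, this follows from Lemma 4(b). Assume from now on that all inputs have larger radius.

*Reduction to one critical equation.* Write the component as $\mathbf X=\mathbf H(z,\mathbf X)$, treating the inputs and all $Y^{[i]}$ with $i\ge2$ as known series in $z$. Then $\mathbf H$ has nonnegative coefficients and vanishes at the origin. Its Jacobian with respect to $\mathbf X$ is nilpotent there, since there is no cycle of unit steps. By the facts just proved, $\mathbf H$ converges in a neighborhood of $(\rho,\mathbf X(\rho))$. In the unlabeled case this uses $r^2<\rho$ for $r$ near $\rho$.

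The Jacobian $J(r)$ at $(r,\mathbf X(r))$ is irreducible for $0<r\le\rho$. For $r<\rho$ we have $J(r)\mathbf X'(r)\le\mathbf X'(r)$, so its spectral radius is at most 1. By continuity the same holds at $\rho$. By Perron–Frobenius, deleting the row and column of $X$ leaves spectral radius less than 1.

We use the following principle. Let $\mathbf w=\mathbf F(\mathbf t,\mathbf w)$ have nonnegative coefficients and converge near a positive fixed point $(\mathbf t_0,\mathbf w_0)$, at which $\mathbf F_{\mathbf w}$ has spectral radius less than 1. Choose $\mathbf v>0$ with $\mathbf F_{\mathbf w}\mathbf v<\mathbf v$. For small $\epsilon>0$, and $\mathbf t>\mathbf t_0$ close enough to $\mathbf t_0$,
$$\mathbf F(\mathbf t,\mathbf w_0+\epsilon\mathbf v)\le\mathbf w_0+\epsilon\mathbf v.$$
So the series solution obtained by iteration from zero converges at $\mathbf t$, with value at most $\mathbf w_0+\epsilon\mathbf v$.

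Apply this to solve for the other unknowns in terms of $(z,X)$. We obtain $X=G(z,X)$, where $G=\sum g_{ij}z^iy^j$ has nonnegative coefficients, $g_{00}=g_{01}=0$, and $G$ converges near $(\rho,\tau)$ with $\tau=X(\rho)$. Differentiating as before gives $G_y(\rho,\tau)\le1$. Strict inequality would, by the same principle, make $X$ converge beyond $\rho$. Hence $G(\rho,\tau)=\tau$ and $G_y(\rho,\tau)=1$.

*A random walk.* Let $S_k$ be a sum of $k$ independent vectors, each equal to $(i,j)$ with probability $g_{ij}\rho^i\tau^{j-1}$. The steps have finite variance and mean $(\nu,1)$. Lagrange inversion gives
$$x_n\rho^n=\tau\sum_{k\ge1}\frac1k\Pr\bigl(S_k=(n,k-1)\bigr).\tag{4}$$
The possible steps include some $(a,0)$ with $a\ge1$, so $\nu>0$. They also include some $(b,q)$ with $q\ge1$.

Let $\Lambda$ be the lattice generated by differences of steps. By the lattice local limit theorem [BR, §22], for large $k$ the sum $S_k$ hits each point of $k(a,0)+\Lambda$ at bounded distance from its mean with probability $\Omega(k^{-\operatorname{rank}\Lambda/2})$.

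For $k\equiv1\pmod q$, this coset contains the point $k(a,0)+\frac{k-1}q(b-a,q)$, whose second coordinate is $k-1$. If $\Lambda$ has rank 1, this point and the mean $(k\nu,k)$ lie on a line of fixed nonhorizontal direction, so they are at bounded distance. If $\Lambda$ has rank 2, translation by a horizontal lattice vector achieves bounded distance. Thus (4) gives $x_n\rho^n=\Omega(k^{-2})$ for some $n=k\nu+O(1)$. These indices have bounded gaps. ∎

## 4. Numerical tools

In this section polynomials have degree at most $L$, and $2^w\ge L+4$. A *float* has an $O(w)$-bit mantissa and an $O(w)$-bit exponent. An addition costs $O(w)$, and a multiplication or division costs $O(\mathsf M(w))$. By Kronecker substitution, polynomials with $O(w)$-bit *fixed-point* coefficients can be multiplied in time $O(\mathsf M(Lw))$.

Put $\|A\|_r=\sum|a_n|r^n$ and $\|A\|=\|A\|_1$. For matrices, sum over the entries. These norms are submultiplicative.

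The first lemma is a form of the Newton-polygon multiplication of [H08, Bu]. We prove it in our cost model.

**Lemma 8.** Given polynomials $A,B$ with nonnegative float coefficients, one can compute in time $O(\mathsf M(Lw))$ a polynomial $D\ge0$, whose support lies in that of $AB$, such that
$$\|D-AB\|_r\le2^{-w}A(r)B(r)\quad\text{for all }r>0.$$

*Proof.* Let $\alpha$ be the upper concave hull of the points $(i,\lceil\log_2a_i\rceil)$ with $a_i\ne0$, and define $\beta$ likewise for $B$. Put $\chi(k)=\max_{i+j=k}(\alpha(i)+\beta(j))$. A hull scan and a merge of slopes compute these functions, and maximizing pairs $(i,j)$, in $O(L)$ operations. We have $2^{\chi(k)}r^k\le4A(r)B(r)$ for all $r$. So it suffices to compute coefficient $k$ with error at most $2^{\chi(k)-3w}$.

Cut the domain of $\chi$, which we may assume is not a point, into consecutive intervals $I_t$ with integer endpoints. Extend each interval one step at a time, as long as $\chi$ exceeds its chord at the midpoint by at most $w$. By concavity, $\chi$ then exceeds the chord by at most $2w$ on all of $I_t$.

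Let $s_t$ be the slope of this chord. Subtract $s_tx$ from each of $\alpha,\beta,\chi$, and normalize each maximum to zero. Call the results $\alpha_t,\beta_t,\chi_t$. Then $\chi_t\ge-2w$ on $I_t$, so absolute error $2^{-5w}$ suffices there in the normalized scale.

To compute the coefficients in $I_t$, discard the indices where $\alpha_t<-7w$ or $\beta_t<-7w$. This causes error at most $2^{-6w}$. Each of the two remaining intervals has a translate inside $J_t=\{\chi_t\ge-7w\}$. Find them by scanning outward from the maxima.

Rescale the variable by a float within relative error $O(1/|J_t|)$ of $2^{-s_t}$. On these intervals, this differs from the ideal scaling by bounded factors. Multiply in fixed point and undo the scaling. The cost is $O(\mathsf M(|J_t|w))$, and zero coefficients remain zero.

It remains to show that $\sum_t|J_t|=O(L)$. The total variation of $\chi_t$ on $J_t$ is at most $14w$. On any $I_{t'}$ other than the last, extended by one step, its variation exceeds $w$, by the stopping rule. Extended intervals with indices of equal parity have disjoint interiors. So $J_t$ contains only $O(1)$ of the intervals. As $J_t\supseteq I_t$, it is covered by the $I_{t'}$ with $|t'-t|=O(1)$. Summing over $t$ finishes the proof. ∎

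Next come the classical Newton iterations for inverse and exponential [Br], in fixed point.

**Lemma 9.** Work modulo $z^{L+1}$. In time $O(\mathsf M(Lw))$, from inputs known to within $2^{-O(w)}$, one can compute with error at most $2^{-w}$ in norm:

(a) $F^{-1}$, for a matrix $F$ of fixed dimension with $\|F^{\pm1}\|\le2^w$;

(b) $e^A$, if $A(0)=0$ and $\|A\|,\|e^{\pm A}\|\le2^w$.

*Proof.* Small input errors are amplified by at most $2^{O(w)}$, so assume that the input is exact. For an approximation $V$, let the residual $E$ be $I-FV$ in (a) and $A-\log V$ in (b). In (b) we keep $V(0)=1$. The step $V\leftarrow V+VE$ replaces $E$ by $E^2$ in (a), and by $E-\log(1+E)$ in (b).

Suppose $\deg V<k$ and $\|E\bmod z^k\|\le\delta=2^{-cw}$. Modulo $z^{2k}$, write $E=E_0+E_1$, with $\deg E_0<k$ and $z^k\mid E_1$. Then $E_1^2=0$.

We claim that $\|E_1\|\le2^{O(w)}$, with a constant independent of $c$. In (a) this follows from $V=F^{-1}(I-E_0)\bmod z^k$. In (b), put $T=e^{A-E_0}$ and let $T_1$ be its part of degree at least $k$. Then $V=T-T_1$, so $E_1=T_1/T$ and $1/V=(1+E_1)/T$. Both have norm $2^{O(w)}$.

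One step therefore gives residual at most $2^{O(w)}\delta$. A second step gives $2^{O(w)}\delta^2$, which is at most $\delta/2$ if $c$ is large. In (b), logarithms are computed as $\theta^{-1}(\theta V/V)$ using (a). All operands have norm $2^{O(w)}$, so $O(w)$ bits keep the effect of rounding below $\delta/2$.

Thus two steps double $k$ and preserve the invariant. The costs form a geometric sum. ∎

For sets we need accuracy at many scales simultaneously, even when the series is far larger than $2^{O(w)}$. The idea is to treat large components by Lemma 9. Small components can be split at random into two halves, and then neither half is likely to be large.

**Lemma 10.** Let $L$ be a power of two. Let $C$ have nonnegative float coefficients and $C(0)=0$, and let $R>0$ be a float with $\theta C(R)\le L/4$. In time $O(\mathsf M(Lw))$ one can compute $D\ge0$ such that
$$\|D-(e^C)_{\le L}\|_r\le2^{-w}e^{C(r)}\quad\text{for all }0<r\le R.$$

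*Proof.* Fix $W=cw$ with $c$ large, and put $u=L/(4W)$. Write $C=2F+G$, where $2F$ collects the terms of degree at most $u$.

We have $G(R)\le\theta C(R)/u\le W$. So Lemma 9 computes $e^{G(Rz)}$ to order $L$ with error $2^{-W}$. Replace negative coefficients by zero and undo the scaling. For every $r\le R$, the error in $\|\cdot\|_r$ is $O(2^{-W})e^{G(r)}$. If $u<1$, then $F=0$ and we are done.

Otherwise $\theta F(R)\le L/8$, so we can compute $(e^F)_{\le L/2}$ recursively, with the same $W$. For $r\le R$,
$$F(re^{1/u})-F(r)\le\frac{2\,\theta F(r)}u\le\frac L{4u}.$$
Hence the omitted tail satisfies
$$\sum_{n>L/2}r^n[z^n]e^F\le e^{F(re^{1/u})-L/(2u)}\le e^{-W}e^{F(r)}.$$
Now form $e^F\cdot e^F\cdot e^G$ by Lemma 8 at precision $W$, and truncate.

Let $\epsilon(L)$ bound the resulting error divided by $e^{C(r)}$, uniformly in $r\le R$. Then
$$1+\epsilon(L)\le(1+\epsilon(L/2))^2\bigl(1+O(2^{-W})\bigr),$$
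so $\epsilon(L)=O(L2^{-W})$. The cost satisfies $T(L)=T(L/2)+O(\mathsf M(LW))$. ∎

**Lemma 11.** Given floats $a_1,\dots,a_L$, the series $\sum_iA(z^i)/i$ and $\sum_i\varphi(i)A(z^i)/i$ can be computed to order $L$ in time $O(\mathsf M(Lw))$, with error at most $2^{-w}\max_{\ell\mid n}|a_\ell|$ in coefficient $n$. For $A\ge0$ the relative error is at most $L2^{-w}$.

*Proof.* Multiplied by $n$, the two coefficients are
$$\sum_{\ell\mid n}\ell a_\ell\qquad\text{and}\qquad\sum_{m\mid n}\mu(n/m)\,m\sum_{\ell\mid m}a_\ell,$$
where $\mu$ is the Möbius function. Divisor summation and Möbius inversion each take one sweep over the multiples of each prime, hence $O(L\log\log L)$ additions. Only $O(L)$ multiplications and divisions are needed.

All quantities contributing to index $n$ are at most $L^{O(1)}\max_{\ell\mid n}|a_\ell|$, so $O(w)$ bits suffice. If $A\ge0$, both displayed sums are at least this maximum. ∎

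## 5. Proof of Theorems 1 and 2

Call a nonnegative series **fast** if, for all $N\ge2$ and $w\ge\log_2N$, its coefficients up to order $N$ can be computed with relative error $2^{-w}$ in time $O(\mathsf M(Nw)+N\log^2N)$. Call it **good** if it is a finite sum of series that are both regular and fast. Good series are fast.

Multiplying $w$ by a constant absorbs any factor $N^{O(1)}$ in the error. The support of a regular series is eventually periodic, so it can be built into the algorithm. So can finitely many initial coefficients, all of which are rational.

**Proposition 12.** Good series are closed under sums, positive rational multiples, $z\mapsto z^i$, $\theta$ and products. If $A\ne0$ is good and $A(0)=0$, then $\theta^{-1}A$ is good, and $\mathrm{Set}(A)$ is regular and fast.

*Proof.* Only products and Set need an argument.

*Products.* By distributivity, assume that $A,B$ are regular and fast. Then $D=AB$ is regular by Lemma 4(a). Let $n\le N$ with $d_n\ne0$. A supporting line at $n$ of the concave function $f_{2N}$ of $D$ gives an $r>0$ such that $d_mr^m\le N^{O(1)}d_nr^n$ for all $m\le2N$. Hence
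$$A_{\le N}(r)B_{\le N}(r)\le N^{O(1)}d_nr^n.$$
Lemma 8 therefore computes $d_n$ with relative error $N^{O(1)}2^{-w}$. The algorithm need not know $r$. By positivity, relative errors $2^{-w}$ in the inputs add only $O(2^{-w})$.

*Sets.* With the notation of Lemma 6, compute $C_{\le N}$, using Lemma 11 in the unlabeled case. Each $b_n$ is a polynomial of degree at most $n$ in the $\gamma_j$, with nonnegative coefficients. So relative input errors are amplified by only $O(N)$.

Next find $R$ with $N\le\theta C_{\le N}(R)=O(N)$. Use bisection on $x=\log_2R$, over a dyadic grid of mesh $\Theta(1/N)$ in a range $|x|=O(\log N)$. Adjacent grid values of $\theta C_{\le N}$ differ by a bounded factor. A constant-factor estimate of $\sum_jj\gamma_j2^{jx}$ needs only the exponents of the $j\gamma_j$ and $O(N)$ additions on $O(\log N)$ bits. The search thus costs $O(N\log^2N)$.

Apply Lemma 10 with a suitable $L=\Theta(N)$. For each $n\le N$ in the support, the $r$ in (2) is at most $R$. Also $C_{\le N}(r)\le N$, so the input errors change $e^{C_{\le N}(r)}$ by a bounded factor. By (2), the relative error in $b_n$ is $N^{O(1)}2^{-w}$. ∎

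**Proposition 13.** The solutions of the following systems are regular and fast:

(i) $X=A+AX$, where $A\ne0$ is good and $A(0)=0$;

(ii) a nonlinear component with good inputs.

*Proof.* By Lemmas 5 and 7, the unknowns are $\rho$-geometric. Write the system as $\mathbf X=\Phi(\mathbf X)$. Let $J$ be its Jacobian with respect to the undilated unknowns $Y^{[1]}$. The derivatives of $\mathrm{Set}_{\ge k}(Y)$ and $\mathrm{Cyc}_{\ge k}(Y)$ are $\mathrm{Set}_{\ge k-1}(Y)$ and $Y^{k-1}/(1-Y)$.

Let $\mathbf U=\mathbf X\bmod z^n$. Modulo $z^{2n}$, products of two entries of $\mathbf X-\mathbf U$ vanish, and $\mathbf X^{[i]}=\mathbf U^{[i]}$ for $i\ge2$. This gives the Newton step of [DLL, PSS] in subtraction-free form:
$$\mathbf X\equiv\mathbf U+\sum_{k\ge0}J(\mathbf U)^k\,[\Phi(\mathbf U)]_{\ge n}\pmod{z^{2n}}.\tag{5}$$
Here $[\,\cdot\,]_{\ge n}$ keeps the terms of degree at least $n$. We start from a constant value of $n$ and double it.

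*Magnitudes.* Every series needed to evaluate (5) has $m$th coefficient at most $(m+2)^{O(1)}\rho^{-m}$. By monotonicity it suffices to check this at $\mathbf X$. In (i) it is clear, since $A\le X$ and $(1-J)^{-1}=1+X$.

In (ii), Lemma 7 covers everything except $\mathcal R=(I-J(\mathbf X))^{-1}$. Differentiating the system gives $\theta\mathbf X=\mathcal R\mathbf b$ with $\mathbf b\ge0$ and $\mathbf b\ne0$. Thus $\mathcal RJ^k\mathbf b\le\theta\mathbf X$ for all $k$. By irreducibility, each coordinate of $J^k\mathbf b$ is nonzero for some $k$. So each column of $\mathcal R$, multiplied by some $cz^s$, is at most $\theta\mathbf X$. This proves the bound.

*Propagation of errors.* Say that $\tilde A$ has *distortion* $\kappa$ if
$$A(e^{-\kappa}z)\le\tilde A(z)\le A(e^\kappa z).$$
The right side of (5) is monotone in $\mathbf U$ and in the inputs, and it commutes with rescaling $z$. Its exact evaluation therefore preserves distortion $\kappa$. An additional relative error $\epsilon$ adds $O(\epsilon)$ to the distortion.

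Suppose that the inputs and every step are computed with relative error $\epsilon$. Then the distortion stays $O(\epsilon\log N)$, and the final relative error is $O(\epsilon N\log N)$. We take $\epsilon=2^{-cw}$ with $c$ large. The distortion is then at most $1/N$, so the magnitude bounds persist for the approximations.

*One step.* Choose $j\in[n/2,n)$ with a computed coefficient $\tilde x_j\ne0$. Choose a float $r$ with $\tilde x_jr^j\in[1/4,4]$. Since $X$ is $\rho$-geometric,
$$N^{-O(1)}\le(r/\rho)^m\le N^{O(1)}\qquad(m\le2n).$$
After substituting $rz$ for $z$, all the truncated series have norm $N^{O(1)}$, and every nonzero output coefficient is at least $N^{-O(1)}$. So absolute error $2^{-O(w)}$ gives the required relative error on the known support.

The step consists of a constant number of fixed-point sums, products, inverses, exponentials, logarithms $\theta^{-1}(\theta U/(1-U))$, and divisor sums. Terms excluded by a cardinality constraint are simply subtracted. Lemma 9 applies, because $\|e^{-A}\|\le\|e^A\|$ for $A\ge0$.

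Divisor sums occur only in the unlabeled case. We perform them by Lemma 11 in the unscaled variable. A scaled error at index $\ell$ then reaches a multiple $m$ of $\ell$ with a factor at most $r^{m-\ell}$. This is $N^{O(1)}$ because $\rho<1$.

Thus a step costs $O(\mathsf M(nw))$, plus $(\log N)^{O(1)}$ for choosing $r$. Summing over the doublings proves the claim. ∎

**Completion of the proof.** We show that every unknown of (1) is good, taking the components in dependency order. By Proposition 13(i), $1/(1-A)$ is good whenever $A$ is good and $A(0)=0$.

*Nonlinear components* are covered by Proposition 13(ii).

*Other recursive components* have the form $\mathbf X=\mathbf b+\Gamma\mathbf X$ with good entries, and the graph of $\Gamma(0)$ is acyclic. Eliminate the unknowns one at a time, using
$$X_1=(1-\Gamma_{11})^{-1}\Bigl(b_1+\sum_{j>1}\Gamma_{1j}X_j\Bigr).$$
Acyclicity is preserved, so each pivot has $\Gamma_{11}(0)=0$. All operations used preserve goodness.

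*Nonrecursive equations* of the first four types in (1) are covered by Proposition 12. For the last two, let $v$ be the valuation of $Y$. Then
$$z^{kv}\,\mathrm{Set}(Y)\preceq\mathrm{Set}_{\ge k}(Y)\le\mathrm{Set}(Y),$$
$$\frac{z^{kv}}{1-Y}\preceq\mathrm{Cyc}_{\ge k}(Y)\le\mathrm{Cyc}(Y)\le\frac1{1-Y}.$$
For unlabeled sets, adjoin $k$ copies of a fixed smallest structure. For labeled sets, use $j!/(j-k)!\le n^k$ for $j\le n$. For cycles, use the fact that a cycle of size $n$ corresponds to between 1 and $n$ sequences. By Lemmas 4(c), 5 and 6, both constrained series are regular.

The series $\mathrm{Set}(Y)$ is fast by Proposition 12. The series $\mathrm{Cyc}(Y)$ is fast by Lemma 11, because $\log\frac1{1-Y}=\theta^{-1}(\theta Y/(1-Y))$ is good. The constrained series are obtained from these by subtracting finitely many good series. By Lemma 4(c), the subtraction loses only $O(\log N)$ bits, apart from finitely many initial terms. So the constrained series are fast.

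All unknowns are therefore good, which proves Theorem 2. For Theorem 1, take $w=p+O(\log N)$ and note that $\mathsf M(Nw)=O(\mathsf M(Np)+N\log^2N)$. In the labeled case, multiply coefficient $n$ by $n!$, which takes $O(N)$ float operations in total. ∎

## 6. Proof of Theorem 3

We use the recursive method [NW, FZV], with the lazy precision of [DZ]. Put $E_k=\mathrm{Set}_{\ge k}(Y)$, with $E_k=\mathrm{Set}(Y)$ for $k\le0$. Put $L_k=Y^k/(1-Y)$, so that $L_0=1+L_1$ and $L_k=YL_{k-1}$. We use the pointing identities
$$\theta E_k=\sum_{i\ge1}(\theta Y)^{[i]}E_{k-i},\qquad
\theta\,\mathrm{Cyc}_{\ge k}(Y)=\sum_{i\ge1}\varphi(i)\bigl(\theta Y\cdot L_{\lceil k/i\rceil-1}\bigr)^{[i]}.\tag{6}$$
A term $F^{[i]}$ is sampled by drawing one $F$-structure and taking $i$ copies. Alternatives and size splits are chosen in proportion to their coefficients.

**Uniformity.** Each structure of size $n$ arises from the right side of (6) with total weight $n$. In the labeled case this is ordinary pointing, and labels are assigned at the end by a uniform permutation [FZV].

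In an unlabeled multiset, a component $y$ of multiplicity $m$ contributes weight $|y|$ for each $i\le m$. These weights sum to $n$. An unlabeled cycle that is the $m$th power of a primitive cycle has weight $\sum_{i\mid m}\varphi(i)\,n/m=n$.

For unlabeled $Y^k/G$, we draw a uniform pair consisting of $g\in G$ and a tuple fixed by $g$, as in [DW]. Every orbit arises from exactly $|G|$ pairs. In the labeled case we just draw a tuple. Uniformity follows by induction.

**Cost.** Section 5 gives the required coefficient tables to $O(\log N)$ bits in time $O(N\log^2N)$. In the unlabeled case we also tabulate $t_j=\sum_{i\ell=j,\ i\ge k}\ell y_\ell$, by $O(N\log N)$ additions.

For a set, first choose the total size $j$ of the copies, and then their number $i$. Given $t_j$, the weight of each $j$ takes $O(1)$ operations.

Search each size split $n=j+(n-j)$ alternately from both ends, as in [FZV]. This takes $O(1+\min(j,n-j))$ operations. Search multiplicities $i$ in increasing order. Together with copying, this takes $O(1+j-j/i)$ operations and reduces the size from $j$ to $j/i$.

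Chains of size-preserving steps have bounded length, as there is no cycle of unit steps. The total is therefore $O(N\log N)$ operations on $O(\log N)$-bit numbers, that is, $O(N\log^2N\log\log N)$ bit operations.

**Exactness.** Each choice compares a uniform real in $[0,1]$ with $O(N)$ cumulative probabilities. Compute these to within $N^{-c}$, and read $O(c\log N)$ bits of the real. The probability that any comparison in the run is undecided is $N^{-c+O(1)}$.

In that event, compute the tables exactly and continue with the same uniform reals, reading more bits as needed. This has expected cost $N^{O(1)}$, with an exponent independent of $c$. For large $c$ it contributes $O(1)$ to the expectation. Every decision agrees with that of the exact algorithm, so the output is exactly uniform. ∎
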